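\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb R^2_+}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\claim}[1]{\smallskip\noindent\textit{(Claim #1)}}

\begin{document}

\title{Sadovskii vortex patches with prescribed impulse:\\ Touching pairs of uniform vortices with stagnant cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

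\begin{abstract}
A Sadovskii vortex patch is an odd pair of uniform vortices which touch along their axis of symmetry and translate steadily under the two-dimensional Euler flow. The known examples are simply connected, and their impulse at unit area is numerically about $0.26$. We prove that for every $\mu>\sqrt{\pi/96}=0.1809\ldots$ there are infinitely many Sadovskii vortex patches of unit area and impulse $\mu$. We also construct connected ones in which a stagnant core fills any prescribed fraction of the eddy. This gives a positive answer to a question of Choi, Jeong and Sim, who asked whether a traveling patch of unit area can have smaller impulse than their Sadovskii patch. The proof uses degree theory and allows non-monotone vorticity functions. The optimality of the constant $\sqrt{\pi/96}$ is left as a conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

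The vorticity $\theta$ of an ideal incompressible fluid in the plane evolves according to
\begin{equation}\label{euler}
\rd_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad \mathbf u=\nabla^\perp(-\Delta)^{-1}\theta,\qquad \nabla^\perp=(\rd_2,-\rd_1).
\end{equation}
For a subset $\Omega$ of $\Hp=\{x_2>0\}$, write $\Omega_-$ for its mirror image in the $x_1$-axis. A nonempty bounded open set $\Omega\subset\Hp$ is a \emph{traveling patch} if
\begin{equation}\label{wave}
\theta(t,x)=(\one_\Omega-\one_{\Omega_-})(x-(W,0)t)
\end{equation}
is a weak solution of \eqref{euler} for some $W>0$. As in \cite{CJS}, it is a \emph{Sadovskii vortex patch} if moreover $\overline{\Omega\cup\Omega_-}$ contains a disc centered at the origin. Dilations preserve both properties, and also the \emph{normalized impulse}
$$\cM(\Omega):=|\Omega|^{-3/2}\int_\Omega x_2\,dx .$$

Choi, Jeong and Sim \cite[Theorem 1.1]{CJS} proved that there exists a Sadovskii vortex patch with continuous boundary. Their patches maximize the kinetic energy at given impulse. Let $\mu^*$ be the infimum of $\cM$ over these maximizers; computations indicate that $\mu^*\approx0.26$. Following Pierrehumbert \cite{Pi} and Saffman--Szeto \cite{SS}, they asked whether some traveling patch has $\cM<\mu^*$, and raised the possibility that none does \cite[Question 1]{CJS}.

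Our main result shows that the normalized impulse of a Sadovskii vortex patch can be prescribed freely above
$$\mu_0:=\sqrt{\pi/96}=0.1809\ldots$$

\begin{thm}\label{main}
For every $\mu>\mu_0$ there are infinitely many bounded open sets $\Omega\subset\Hp$, distinct up to translations and null sets, with $|\Omega|=1$, $\int_\Omega x_2\,dx=\mu$ and the following properties.
\begin{enumerate}
\item[(i)] \textup{(Touching)} The set $\overline{\Omega\cup\Omega_-}$ contains a disc centered at the origin.
\item[(ii)] \textup{(Traveling wave)} The function \eqref{wave} solves \eqref{euler} for some $W>0$.
\item[(iii)] \textup{(Symmetric with continuous boundary)} There are continuous compactly supported functions $l_1\ge k_1\ge l_2\ge k_2\ge0$ on $[0,\infty)$ such that a point $x\in\Hp$ with $x_1\neq0$ lies in $\Omega$ if and only if $k_j(x_2)<|x_1|<l_j(x_2)$ for $j=1$ or $j=2$.
\end{enumerate}
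\end{thm}

The value $\mu_0$ is approached by connected patches. The case $\eta=0$ of the next theorem recovers the existence statement of \cite{CJS}.

\begin{thm}\label{hole}
For every $\eta\in[0,1)$ there is a connected Sadovskii vortex patch $\Omega_\eta=D\setminus K$, satisfying \textup{(iii)} with $l_2=0$, such that $D$ is open and simply connected, $K\subset D$ is compact, and $|K|=\eta|D|$. The fluid in $K$ is at rest in the moving frame, and $K=\emptyset$ if $\eta=0$. Moreover $\cM(\Omega_\eta)\to\mu_0$ as $\eta\to1$.
\end{thm}

\begin{cor}\label{question}
We have $\mu^*>0.19>\mu_0$. Hence \cite[Question 1]{CJS} has a positive answer, even among connected Sadovskii vortex patches.
\end{cor}

We review earlier work in Subsection \ref{s:history}. Subsection \ref{s:technical} states the two theorems from which the results above follow, and Subsection \ref{s:ideas} explains their proofs. Subsection \ref{s:open} records what is not proved here.

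\subsection{Earlier work on touching vortex pairs}\label{s:history}\mbox{}

\noindent\textbf{Simply connected patches.} Touching patches were computed by Sadovskii \cite{Sa} and later in \cite{Pi}. Existence was proved in \cite{CJS} and, independently, by Huang--Tong \cite{HT1} with a fixed point argument. Abe, Choi, Jeong, Sim and Woo \cite{ACJSW} treated power-type vorticity functions and proved stability of the set of maximizers. Recently Qin--Sim--Woo \cite{QSW} and Huang--Tong \cite{HT2} showed that maximizers are simply connected and meet the axis at a right angle, and \cite{QSW} proved that the maximizing patches are convex. Del Pino--Musso--Wei \cite{dPMW} proved nondegeneracy of a Sadovskii patch with computer assistance.

In all these works the patch is the whole region where the relative stream function is positive. It is asked in \cite[Section 1.5]{QSW} whether all Sadovskii vortex patches have the same shape. With the definition of \cite{CJS}, our theorems show that they do not. They say nothing about uniqueness among simply connected patches.

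\smallskip\noindent\textbf{Vortices with holes.} The classical existence theory for vortex pairs \cite{No,Tu,B88,Ya} concerns non-decreasing vorticity functions. Small, well separated pairs of doubly connected patches were constructed in \cite{CQZZ}, and nested vortex rings in \cite{Buf}. Pocklington's hollow pairs \cite{Po,CLF} have stagnant cores bounded by vortex sheets and do not touch. The patches in Theorem \ref{hole} with $\eta$ near $1$ resemble his elongated pairs, with a layer of uniform vorticity in place of the sheet.

\subsection{Technical statements}\label{s:technical}
Let
$$G(x,y):=\frac1{4\pi}\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big),\qquad \cG[\omega](x):=\int_{\Hp}G(x,y)\omega(y)\,dy .$$
By a \emph{vorticity function} we mean a bounded function $f:\R\to[0,\infty)$ which vanishes outside some interval $(0,A)$, has finitely many discontinuities, and is zero at each of them. No monotonicity is assumed. We put
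$$F(t):=\int_0^tf,\qquad q:=\sqrt{2F(\infty)} .$$
A \emph{layer set} is a nonempty finite union $E\subset(0,\infty)$ of bounded open intervals with disjoint closures. Then $\one_E$ is a vorticity function.

\begin{defn}
Let $W>0$. A nonzero $\omega\in L^\infty(\Hp)$ with bounded support is an \emph{$(f,W)$-dipole} if $\psi:=\cG[\omega]$ is even in $x_1$ and non-increasing in $|x_1|$, and
$$\omega=f(\Psi)\quad\text{a.e.},\qquad\text{where }\Psi:=\psi-Wx_2 .$$
It is \emph{vertically monotone} if $\psi/x_2$ is non-increasing in $x_2$.
\end{defn}

We have $\omega\nabla\Psi=\nabla F(\Psi)$. This persists in $\R^2$ if $\omega,\Psi$ are extended oddly and $F(\Psi)$ evenly. So $\omega\nabla^\perp\Psi$ is divergence free, and every dipole is a traveling wave of \eqref{euler} with speed $W$.

\begin{thm}\label{exist}
Let $f$ be a vorticity function. If an $(f,W)$-dipole exists, then $W<q$. Conversely, one exists whenever $W^2=2F(t_*)$ for some $t_*$ with $f(t_*)>0$. In particular, if $\{f>0\}$ is an interval, then an $(f,W)$-dipole exists if and only if $0<W<q$.
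\end{thm}

The second theorem describes all patch-type dipoles near the limiting speed.

\begin{thm}\label{limit}
Let $E$ be a layer set, $f=\one_E$, and let $\one_{\Omega_n}$ be $(f,W_n)$-dipoles with $W_n\to q$. Then $|\Omega_n|\to\infty$ and
$$\cM(\Omega_n)^2\longrightarrow\frac{\pi\sigma}{32\,q^3},\qquad\text{where }\ \sigma:=\int_0^{\sup E}\sqrt{q^2-2F(t)}\,dt .$$
\end{thm}

Since $F(t)\le t$, we have $\sigma\ge q^3/3$, with equality exactly when $E$ has the form $(0,c)$. Thus $\mu_0$ is the least value of $\lim\cM(\Omega_n)$.

\subsection{Key ideas}\label{s:ideas}\mbox{}

\noindent\textbf{Large dipoles are locally shear flows.} Suppose that the circulation tends to infinity at fixed speed. Near most points of contact the flow then converges to a shear flow, and the vertical balance of momentum fixes its velocity on the axis. The horizontal balance is an identity with a positive kernel, and it forbids this shear flow to reverse direction. So the shear flow must come to rest at a level where $2F=W^2$, which is impossible if $f$ is positive there. This is our a priori bound.

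\smallskip\noindent\textbf{Degree theory.} To prescribe $\cM$ we need connected sets of solutions, which a variational method does not supply. We use the Leray--Schauder degree and compute it at the Lamb--Chaplygin dipole. The lifting to a higher dimension that we use goes back to Ni \cite{Ni} and Amick--Fraenkel \cite{AF} for rings and to Burton \cite{B96} for pairs; see also \cite{HT2,QSW}. Continuation by degree from an explicit vortex is the method of Amick--Turner \cite{AT}.

\smallskip\noindent\textbf{The constant $\mu_0$.} As $W\to q$ a long stagnant core appears, in which the pressure is constant. We test the vertical balance against the profile of a semi-ellipse and combine the result with a Poho\v zaev identity. This gives a quadratic inequality for the impulse which has a double root in the limit, and so yields matching upper and lower bounds.

\subsection{Open problems}\label{s:open}
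We have not proved that the range in Theorem \ref{main} is optimal. Theorem \ref{limit} shows only that $\mu_0$ cannot be lowered by letting $W\to q$ with a fixed layer set.

\begin{con}
Every traveling patch satisfies $\cM(\Omega)>\sqrt{\pi/96}$.
\end{con}

We also do not know whether a simply connected traveling patch can have $\cM<\mu^*$, or whether the new patches are stable.

\subsection{Outline of the paper}
Section \ref{s:prelim} contains identities, pointwise bounds and the continuity of the boundary. Section \ref{s:large} proves the a priori bound. Theorems \ref{exist} and \ref{limit} are proved in Sections \ref{s:degree} and \ref{s:limit}. The remaining statements are deduced in Section \ref{s:proofs}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}
If $\omega$ is an $(f,W)$-dipole, then $\omega(W\,\cdot)$ is an $(f(W^2\cdot),1)$-dipole. So we take $W=1$ unless stated otherwise, and speak of \emph{$f$-dipoles}.
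\begin{itemize}
\item $\cF_A$ is the set of vorticity functions with $f\le A$ which vanish outside $(0,A)$.
\item $f$ is \emph{$\delta$-regular} if $2F(t_*)=1$ and $f\ge\delta$ on $(t_*-\delta,t_*+\delta)$ for some $t_*$. It is \emph{regular} if this holds for some $\delta>0$.
\item Subscripts $1,2$ on $\psi,\Psi$ denote partial derivatives. Integrals without a domain are over $\Hp$ or $\R$.
\item For a dipole we write $u(x_1):=\psi_2(x_1,0)$, $D:=\{\Psi>0\}$, $H:=\sup_Dx_2$, and
$$\Gamma:=\int\omega,\qquad\mu:=\int x_2\omega,\qquad T:=\int\omega\Psi,\qquad\cE:=\int_{x_2>H}|\nabla\psi|^2 .$$
\end{itemize}
The odd extension of $\psi$ lies in $W^{2,p}_{loc}(\R^2)$ for all $p<\infty$, and $|\psi|+|x||\nabla\psi|=O(|x|^{-1})$ at infinity. In particular $D$ is bounded. From $\int G(x,y)\,dx_1=\min(x_2,y_2)$ we get
\begin{equation}\label{lines}
\int\psi(x_1,y)\,dx_1=\int\min(x_2,y)\,\omega\,dx,\qquad\int\psi_2(x_1,y)\,dx_1=\int_{x_2>y}\omega\,dx .
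\end{equation}

\subsection{Some identities and estimates}
The first lemma expresses the balance of momentum. For Poho\v zaev identities of this kind see \cite{B88,CJS}.

\begin{lem}\label{identities}
Let $\omega$ be an $f$-dipole and
$$P:=\tfrac12(1+\Psi_1^2-\Psi_2^2)-F(\Psi)=\psi_2+\tfrac12(\psi_1^2-\psi_2^2)-F(\Psi).$$
Then
\begin{gather}
\rd_2P=\rd_1(\psi_1\Psi_2),\label{vert}\\
\int u=\Gamma,\qquad\int u^2=2\Gamma,\label{axis}\\
\mu=2\int F(\Psi),\qquad\int_D|\nabla\Psi|^2=2\int\psi_1^2=T,\label{poho}\\
\cE\le T,\qquad\cE\le\mu-|D| .\label{ext}
\end{gather}
Moreover, for each $a\in\R$,
\begin{equation}\label{kernel}
\int_0^\infty F(\Psi(a,x_2))\,dx_2=\iint_{x_1<a<y_1}\rd_{x_1}G(x,y)\,\omega(x)\omega(y)\,dx\,dy,
\end{equation}
and $\rd_{x_1}G>0$ on the domain of integration.
\end{lem}

\begin{proof}
The relation $\nabla F(\Psi)=-\Delta\psi\,\nabla\Psi$ gives \eqref{vert} and
$$\rd_1\big(\tfrac12(\psi_2^2-\psi_1^2)-F(\Psi)\big)=\rd_2(\psi_1\psi_2).$$
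By \eqref{vert}, the integral $\int P(x_1,y)\,dx_1$ does not depend on $y$. By \eqref{lines} it tends to $0$ as $y\to\infty$, so it vanishes. Taking $y=0$ gives \eqref{axis}. Taking $y>H$ gives $\cE=2\int_{x_2>H}\psi_1^2$. Integrating in $y$ gives
$$\mu+\tfrac12\int(\psi_1^2-\psi_2^2)=\int F(\Psi).$$
In the same way, integration over vertical lines gives $\frac12\int(\psi_2^2-\psi_1^2)=\int F(\Psi)$. Hence $\mu=2\int F(\Psi)=\int(\psi_2^2-\psi_1^2)$. As $\int|\nabla\psi|^2=\int\omega\psi=\mu+T$, we obtain $2\int\psi_1^2=T$, and thus $\cE\le T$.

Testing $-\Delta\Psi=\omega$ with $\Psi_+$ gives $\int_D|\nabla\Psi|^2=T$. Since $\int_D\Psi_2=0$, it follows that $\int_D|\nabla\psi|^2=T+|D|$. So $\int_{\Hp\setminus D}|\nabla\psi|^2=\mu-|D|$, which completes \eqref{ext}.

Finally, the left side of \eqref{kernel} equals $\int_{x_1<a}\omega\psi_1$. Insert $\psi=\cG[\omega]$. The part with $y_1<a$ cancels because $\rd_{x_1}G$ is antisymmetric in $(x,y)$. The sign is clear, as $G$ decreases in $|x_1-y_1|$.
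\end{proof}

The gradient bound below is of Modica's type \cite{Mo}. The direction of the flow is used in a related way in \cite{HN}.

\begin{lem}\label{bounds}
Every $f$-dipole satisfies $u(0)>2$ and
\begin{equation}\label{modica}
|\nabla\Psi|^2+2F(\Psi)\le2F(\max\Psi)\le q^2 .
\end{equation}
In particular $2F(\max\Psi)>1$ and $q>1$. If $f\in\cF_A$, then
\begin{equation}\label{size}
\Psi\le A,\qquad T\le A\Gamma,\qquad D\subset\{|x_1|<\Gamma/2\},\qquad H\le C_A\Gamma^{2/3}.
\end{equation}
\end{lem}

\begin{proof}
The function $u$ is positive, non-increasing in $|x_1|$, and tends to $0$. Since $\int u(u-2)=0$, we get $u(0)>2$.

Extend $\Psi$ oddly and $B:=\frac12|\nabla\Psi|^2+F(\Psi)$ evenly to $\R^2$. Then $\nabla B=(D^2\Psi-\Delta\Psi\,\mathrm{Id})\nabla\Psi$. Near a point where $\nabla\Psi\ne0$ this reads
$$|\nabla\Psi|^{-2}\nabla B=(-\rd_2\vartheta,\rd_1\vartheta),\qquad\vartheta:=\arg(\Psi_1+i\Psi_2).$$
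So $\operatorname{div}(|\nabla\Psi|^{-2}\nabla B)=0$ there, and the strong maximum principle \cite[Theorem 8.19]{GT} applies. We have $B\to\frac12$ at infinity and $B(0)=\frac12(u(0)-1)^2>\frac12$. Thus $B$ attains its maximum on a nonempty compact set. This set is not open, so it contains a critical point of $\Psi$. This proves \eqref{modica}.

Let $f\in\cF_A$. As $\Psi$ is harmonic in $\{\Psi>A\}$, this set is empty, and $T\le A\Gamma$. By \eqref{lines} and monotonicity, $\psi(x_1,y)\le y\Gamma/(2|x_1|)$, which bounds the width of $D$. Next, $\psi(0,H)=H$ and $|\nabla\psi|\le q+1$. So for $y$ in a subinterval of $(0,H)$ of length $H/(2q+2)$ we have $\psi(0,y)\ge H/2$ and $\psi(2\Gamma,y)\le H/4$. For such $y$, $\int\psi_1^2\,dx_1\ge H^2/(32\Gamma)$. Now \eqref{poho} gives $H^3\le C_A\Gamma T\le C_A\Gamma^2$.
\end{proof}

\begin{lem}\label{compact}
Let $f_n,f\in\cF_A$, and suppose that $f_n\to f$ locally uniformly outside a finite set $Z$ on which $f=0$. Let $\omega_n$ be $f_n$-dipoles with bounded $\Gamma_n$. Then the sets $D_n$ are uniformly bounded, and a subsequence of $\omega_n$ converges weakly-$*$ to an $f$-dipole. The stream functions converge in $C^1_{loc}(\overline{\Hp})$.
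\end{lem}

\begin{proof}
The bound and the convergence follow from \eqref{size} and elliptic estimates. The limit is nonzero, since $u(0)\ge2$. We have $\omega=f(\Psi)$ a.e.\ on the open set $\{\Psi\notin Z\}$. On $\{\Psi\in Z\}$ we have $\omega=-\Delta\Psi=0=f(\Psi)$ a.e.
\end{proof}

\subsection{Touching and continuity of the boundary}

\begin{lem}\label{shape}
Let $E=\bigcup_j(\alpha_j,\beta_j)$ be a layer set with $0=\alpha_1<\beta_1<\alpha_2<\cdots$, and let $\omega$ be a $\one_E$-dipole. Then $\Omega:=\{\Psi\in E\}$ is a Sadovskii vortex patch, and $|\{\Psi=0\}|=0$. With $\sup\emptyset:=0$, the functions
$$l_j(y):=\sup\{x_1>0:\Psi(x_1,y)>\alpha_j\},\qquad k_j(y):=\sup\{x_1>0:\Psi(x_1,y)\ge\beta_j\}$$
extend continuously to $[0,\infty)$. For $x_1\ne0$, we have $x\in\Omega$ if and only if $k_j(x_2)<|x_1|<l_j(x_2)$ for some $j$.
\end{lem}

\begin{proof}
Since $\Psi_2(0)>1$, we have $0<\Psi<\beta_1$ in a half disc centered at the origin. So $\Omega$ is a Sadovskii vortex patch. The last statement follows from the monotonicity of $\Psi$ in $|x_1|$. For small $s>0$ put $V_s(x):=\Psi(x)-\Psi(x+(s,0))$, which is nonnegative for $x_1>0$.

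\claim1 $\Psi_1<0$ in $Q:=\{x\in\Hp:x_1>0,\ \Psi(x)\ne\beta_j\text{ for all }j\}$.

Near a point of $Q$ the values of $\Psi$ lie in an interval on which $\one_E$ is non-decreasing. So $V_s$ is superharmonic there, and so is $-\Psi_1=\lim V_s/s\ge0$. Hence the zero set of $\Psi_1$ is open and closed in $Q$. If $\Psi_1$ vanished at a point of $Q$, then $\Psi$ would be constant on the whole horizontal ray to its right. This is impossible, since $\psi>0$ and $\psi\to0$.

Claim 1 shows that $|\{\Psi=0\}|=0$ and that each $l_j$ is continuous on $(0,\infty)$. As $\Psi\le qx_2$, all of $k_j,l_j$ except $l_1$ vanish near $y=0$. In a thin strip along the positive $x_1$-axis, $V_s$ is positive and superharmonic, and it vanishes on the axis. By Hopf's lemma $u$ is strictly decreasing on $(0,\infty)$. Since $\Psi/x_2\to u-1$ uniformly as $x_2\to0$, the function $l_1$ tends to the unique positive root of $u=1$.

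\claim2 Each $k=k_j$ is continuous on $(0,\infty)$.

Upper semicontinuity is clear. Suppose that $k(y_0)>a>k(y_i)$ with $y_i\to y_0$. We assume $y_i>y_0$, the other case being symmetric. The function $U:=\beta_j-\Psi$ vanishes on the segment $[a,k(y_0)]\times\{y_0\}$, and $\Delta U=\one_{\{U>0\}}$ near it. Fix $a_1\in(a,k(y_0))$.

Suppose first that $U(a_1,y)>0$ for all $y>y_0$ close to $y_0$. Then $V_s$ is positive and harmonic in a small rectangle whose bottom side is part of the segment, and it vanishes on that side. Hopf's lemma gives $\rd_2V_s>0$ there. But $V_s$ is $C^1$ and nonnegative on both sides of the segment, which is a contradiction.

Otherwise there are $y'>y_0$ arbitrarily close to $y_0$ with $U\le0$ on $[a,a_1]\times\{y'\}$. Let $a':=(a+a_1)/2$ and
$$S:=\{U>0\}\cap\big((a,a_1)\times(y_0,y')\big).$$
The function $U-\frac12(x_1-a')^2$ is harmonic in $S$ and positive at $(a',y_i)\in S$ for large $i$. It is nonpositive on $\rd S$ once $q(y'-y_0)\le(a_1-a)^2/8$. This contradicts the maximum principle.
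\end{proof}

\section{Dipoles with large circulation}\label{s:large}

The main result of this section is the following a priori bound.

\begin{thm}\label{apriori}
If $f\in\cF_A$ is $\delta$-regular, then every $f$-dipole satisfies $\Gamma\le C(A,\delta)$.
\end{thm}

Throughout the section we consider $f_n\in\cF_A$ and $f_n$-dipoles with
$$R:=\Gamma/4\to\infty,$$
usually dropping the index $n$. After passing to a subsequence, $F_n$ converges uniformly to a function $F_\infty$. By Lemma \ref{bounds},
$$|\nabla\psi|\le C,\qquad T\le CR,\qquad H=o(R).$$
For $\chi\in C_c^\infty(\R)$ we write $\chi_R(x_1):=\chi(x_1/R)$.

\subsection{Vertical balance}

\begin{lem}\label{balance}
Let $\chi\in C_c^\infty(\R)$ and $\delta>0$. For large $n$ and all $y\in[0,H]$,
\begin{equation}\label{bal}
\Big|\int\chi_RP(x_1,y)\,dx_1-\int\chi_R\psi_2(x_1,\delta R)\,dx_1\Big|\le C_\chi\sqrt{\delta R}+C_{\chi,\delta}.
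\end{equation}
Moreover, $u(R\xi)\to2$ if $|\xi|<1$, and $u(R\xi)\to0$ if $|\xi|>1$.
\end{lem}

\begin{proof}
By \eqref{vert} and \eqref{poho},
$$\Big|\int\chi_R\big(P(x_1,\delta R)-P(x_1,y)\big)dx_1\Big|\le q\|\chi_R'\|_{L^2(\R)}\sqrt{\delta R}\,\|\psi_1\|_{L^2(\Hp)}\le C_\chi\sqrt{\delta R}.$$
As $\psi$ is harmonic above height $H$ and $\cE\le CR$, we have $|\nabla\psi|\le C_\delta R^{-1/2}$ on the line $x_2=\delta R$. So $P=\psi_2+O_\delta(1/R)$ on that line, which proves \eqref{bal}.

With $y=0$ and $\delta=1$ we obtain $\int\chi_R(u-u^2/2)=O(\sqrt R)$. The functions $u(R\,\cdot)$ are even, non-increasing in $|\xi|$, and bounded by $\min(C,2/|\xi|)$. Any pointwise limit $\hat u$ of a subsequence therefore satisfies $\hat u(2-\hat u)=0$ a.e. It also satisfies $\int\hat u^2=8$, by \eqref{axis} and dominated convergence. Hence $\hat u=2\cdot\one_{(-1,1)}$ a.e. By Helly's theorem and monotonicity, the claimed limits follow.
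\end{proof}

\begin{lem}\label{concave}
Let $0<\xi<\xi'$. Uniformly for $0\le y_0\le y\le H$,
\begin{equation}\label{conc}
\frac{\psi(\xi'R,y)}{y}\le\frac{\psi(\xi R,y_0)}{y_0}+o(1),
\end{equation}
where a quotient at height $0$ means the value of $u$. In particular $\sup_D|x_1|\le(1+o(1))R$.
\end{lem}

\begin{proof}
Take $0\le\chi\in C_c^\infty(\xi,\xi')$ with $\int\chi=1$, and let $m(y):=R^{-1}\int\chi_R\psi(x_1,y)\,dx_1$. Since $\psi$ is superharmonic, $m''\le R^{-1}\int\chi_R'\psi_1\,dx_1$. Hence $\int_0^H(m'')_+\le C\sqrt H/R=o(1)$. As $m(y)/y=\int_0^1m'(sy)\,ds$, we get $m(y)/y\le m(y_0)/y_0+o(1)$. Now \eqref{conc} follows from the monotonicity of $\psi$ in $x_1$. For the last statement, take $\xi>1$ and $y_0=0$ and use Lemma \ref{balance}.
\end{proof}

\subsection{The limiting shear flow}

\begin{prop}\label{shear}
Let $0<\xi<1$. Along a subsequence there are $a_n\in(\xi R,R)$ such that $\Psi(x_1+a_n,x_2)\to\Phi(x_2)$ in $C^1_{loc}(\overline{\Hp})$. The limit is concave and non-decreasing, and
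\begin{equation}\label{ode}
\Phi(0)=0,\qquad(\Phi')^2+2F_\infty(\Phi)=1 .
\end{equation}
\end{prop}

\begin{proof}
\claim1 For any $0<\xi_1<\xi_2<1$, along a subsequence there are $a_n\in(\xi_1R,\xi_2R)$ giving a concave limit $\Phi(x_2)$ with \eqref{ode} and $\Phi'(0)=1$.

Let $Y:=R^{1/8}$. By monotonicity,
$$\int_0^Y\!\!\int|\psi_1|\,dx_1dx_2=2\int_0^Y\psi(0,x_2)\,dx_2\le CR^{1/4}.$$
So $(\xi_1R,\xi_2R)$ contains an interval $J$ of length $\sqrt R$ with $\int_{J\times(0,Y)}|\psi_1|\le CR^{-1/4}$. Let $a_n$ be its midpoint. The translates of the odd extension of $\Psi$ have bounded gradients and Laplacians. So a subsequence converges in $C^1_{loc}$, and the limit $\Phi$ depends only on $x_2$. The translates of $\omega$ converge weakly-$*$ to $-\Phi''\ge0$. Lemma \ref{balance} gives $\Phi'(0)=1$. By \eqref{vert} the limit of $P$ is constant in $x_2$, and this is \eqref{ode}.

\claim2 Every such limit is non-decreasing.

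Suppose not. By concavity and \eqref{ode}, there is $h>0$ with $\Phi(y)=h-y$ for $y\ge h$. With $y_0:=4h$, this gives $\psi(\xi_2R,y_0)/y_0\le\frac14+o(1)$. Fix $\xi_2<\xi_3<\xi_4<1$. By \eqref{conc}, for large $n$,
\begin{equation}\label{low}
D\cap\{x_1\ge\xi_3R\}\subset\{x_2<y_0\}.
\end{equation}
Apply Claim 1 again to $(\xi_3,\xi_4)$, and call the new points and the new limit $a_n$ and $\Phi$. By \eqref{low}, this $\Phi$ also returns to zero, at some height which we again call $h$. The function $\varpi:=-\Phi''$ is supported in $[0,h]$, and $\int_s^\infty\varpi=1+\Phi'(s)$.

Now use \eqref{kernel} with $a=a_n$. By \eqref{low} and \eqref{ode}, its left side tends to $\frac12\int_0^h(1-(\Phi')^2)$. The kernel on the right is positive, so we may restrict the integral to compact sets, pass to the limit, and then exhaust the domain. Since
$$\iint_{x_1<0<y_1}\rd_{x_1}G\,dx_1dy_1=\tfrac12\min(x_2,y_2),$$
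we obtain
$$\int_0^h\big(1-(\Phi')^2\big)\ge\iint\min(s,t)\,\varpi(s)\varpi(t)\,ds\,dt=\int_0^h(1+\Phi')^2=\int_0^h\big(1+(\Phi')^2\big).$$
This contradicts $\Phi'(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
If the theorem fails, there is a sequence as above with each $f_n$ $\delta$-regular. We may assume that the corresponding levels converge to some $t_*$. Then $2F_\infty(t_*)=1$, and $F_\infty$ is strictly increasing near $t_*$. The profile $\Phi$ of Proposition \ref{shear} is concave, non-decreasing and at most $A$, so $\Phi'\to0$ at infinity. By \eqref{ode}, $\Phi\to t_*$. But then $-\Phi''\ge\delta$ on a half-line, which is absurd.
\end{proof}

\section{Existence of dipoles with prescribed speed}\label{s:degree}

The main result of this section is Theorem \ref{ivt}. Together with Lemma \ref{bounds} and scaling, its first part proves Theorem \ref{exist}.

\begin{thm}\label{ivt}
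\textup{(i)} If $f$ is regular, then an $f$-dipole exists.

\textup{(ii)} Let $E_\tau$, $\tau\in[0,1]$, be layer sets with $\inf E_\tau=0$ and a fixed number of intervals, whose endpoints are continuous in $\tau$. Assume that each $f_\tau:=\one_{E_\tau}$ is regular. Let $\Lambda$ be one of the quantities $\mu/\Gamma^{3/2}$ and $1-\Gamma/|D|$. If $\Lambda<s$ for all $f_0$-dipoles and $\Lambda>s$ for all $f_1$-dipoles, then $\Lambda=s$ for some $f_\tau$-dipole.

\textup{(iii)} For vorticity functions of the form $\one_{(0,c)}$, both statements remain true if ``dipole'' is replaced throughout by ``vertically monotone dipole''.
\end{thm}

\subsection{Lifting to four dimensions}
Write $X=(x_1,X')\in\R\times\R^3$ and $r=|X'|$, and let $N$ be the Newtonian potential in $\R^4$. For a Lipschitz vorticity function $f$ put
$$g_f(r,v):=r^{-1}f(r(v-1)).$$
This function vanishes for $v\le1$ and is Lipschitz in $v$, uniformly in $r$. Let $\cV(f)$ be the set of continuous $v\not\equiv0$ which are even in $x_1$, radial in $X'$, tend to $0$ at infinity, and satisfy $v=N[g_f(r,v)]$. For such $v$, the function $\psi(x_1,r):=rv(X)$ satisfies $\psi=\cG[f(\psi-x_2)]$.

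\begin{lem}\label{planes}
Each $v\in\cV(f)$ is strictly decreasing in $|x_1|$, and so defines an $f$-dipole. If $f(t)/t$ is non-increasing on $(0,\infty)$, this dipole is vertically monotone. If $f(t)=t$ on $[0,\max\Psi]$, then $v$ is radial in $\R^4$.
\end{lem}

\begin{proof}
We use moving planes \cite{GNN,BN}. In the three cases let the unit vector $e$ be, respectively, parallel to the $x_1$-axis, orthogonal to it, or arbitrary. In the third case replace $g=g_f$ by $(v-1)_+$. For $\lambda>0$ let $X^\lambda$ be the reflection of $X$ in $\{X\cdot e=\lambda\}$. In each case $g(r(X^\lambda),\cdot)\ge g(r(X),\cdot)$ on $\Sigma_\lambda:=\{X\cdot e>\lambda\}$.

So $w(X):=v(X^\lambda)-v(X)$ satisfies $-\Delta w\ge cw$ in $\Sigma_\lambda$, with $c$ bounded independently of $\lambda$. On $\{w<0\}$, the coefficient $c$ vanishes outside
$$S_\lambda:=\Sigma_\lambda\cap\{w<0\}\cap\{v>1\}.$$
Testing with $w_-$ and using Sobolev's inequality gives $\|\nabla w_-\|_2^2\le C|S_\lambda|^{1/2}\|\nabla w_-\|_2^2$ in $\Sigma_\lambda$. Thus $w\ge0$ whenever $|S_\lambda|$ is small, and in particular for large $\lambda$.

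If $w\ge0$, then either $w>0$ or $w\equiv0$. In the second case $v$ would be periodic, because $v(-X)=v(X)$; this is impossible. So $w>0$, and then $|S_{\lambda'}|$ is small for $\lambda'$ near $\lambda$. It follows that $w>0$ for all $\lambda>0$, which gives the three statements.
\end{proof}

\subsection{Slow dipoles}
In the next lemma the speed is not normalized.

\begin{lem}\label{slow}
There is $W_0>0$ with the following property. Let $f\in\cF_2$ satisfy $f(t)\ge t$ on $(0,1]$, and let $W\le W_0$. Then every vertically monotone $(f,W)$-dipole has $\max\Psi<1$.
\end{lem}

\begin{proof}
Suppose that $\max\Psi\ge1$ along a sequence with $W\to0$. By \eqref{modica} and scaling, $|\nabla\Psi|\le3$. Let $y\ge\frac13$ be the least height at which $\Psi(0,y)=1$. Vertical monotonicity gives $\frac12\le\Psi(0,x_2)\le1$ on $[y/2,y]$. So $\omega\ge\frac14$ on $[-\frac1{12},\frac1{12}]\times[y/2,y]$, and
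$$u(0)=\frac1\pi\int\frac{x_2\,\omega}{|x|^2}\,dx\ge c_0:=\frac{\log2}{48\pi}.$$

Let $\phi$ be the first Dirichlet eigenfunction of a disc of radius $3$, with $\max\phi=\frac12$. Its eigenvalue $\lambda_1$ is less than $1$. Let $c_1$ be the value of $|\nabla\phi|$ on the circle, and $c_2:=\frac12\min(c_0,c_1)$. Translate each dipole horizontally so that $u=c_2$ at the origin. A subsequence converges in $C^1_{loc}$ to a superharmonic function $\Psi\ge0$ which vanishes on the axis and has $\Psi_2(0)=c_2$. So $\Psi>0$ in $\Hp$. Also $-\Delta\Psi\ge\Psi$ in $\{\Psi<1\}$.

We claim that $\Psi\ge\phi$ on each closed disc of radius $3$ in $\Hp$. Otherwise $\tau\phi$ touches $\Psi$ from below at an interior point, for some $\tau\in(0,1)$. Near that point $-\Delta(\Psi-\tau\phi)\ge\Psi-\lambda_1\tau\phi>0$, which is impossible at a minimum. Lowering the disc until it is tangent to the axis at the origin, we get $\Psi_2(0)\ge c_1>c_2$, a contradiction.
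\end{proof}

\subsection{Computation of the degree}

\begin{prop}\label{continuum}
Let $f_\tau\in\cF_A$, $\tau\in[0,1]$, be $\delta$-regular, uniformly Lipschitz, and continuous in $\tau$ in the supremum norm. Then $\{(\tau,v):v\in\cV(f_\tau)\}$ contains a connected set, for the topology of uniform convergence, which meets both $\tau=0$ and $\tau=1$.
\end{prop}

\begin{proof}
\claim1 For large $L$ and $f_{-1}(t):=\min(t,2L-t)_+$, the set $\cV(f_{-1})$ has exactly one element.

If $\omega$ is an $f_{-1}$-dipole, then $\omega/L$ is a dipole with speed $1/L$ for $\min(t,2-t)_+$. By Lemmas \ref{planes} and \ref{slow}, each $v\in\cV(f_{-1})$ has $\max\Psi<L$. So it is a radial solution of $-\Delta v=(v-1)_+$. Let $j$ be the first positive zero of the Bessel function $J_1$. Then $v=1+aJ_1(|X|)/|X|$ for $|X|<j$ and $v=j^2/|X|^2$ outside, and $a$ is fixed by $C^1$ matching. This function $v_L$ is the Lamb--Chaplygin dipole. It does not depend on $L$, and it belongs to $\cV(f_{-1})$ when $L>\max r(v_L-1)$.

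\smallskip
We now join $f_{-1}$ to $f_0$. Enlarge $A$ so that $A>2L$, and let $t_{-1},t_0$ be the levels at which $2F_{-1}=1$ and $2F_0=1$. For $\tau\in(0,1)$ let $f_{-\tau}$ be the multiple of
$$\tau f_{-1}+(1-\tau)f_0+\tau(1-\tau)\min(t,A-t)_+$$
for which $2F_{-\tau}=1$ at $\tau t_{-1}+(1-\tau)t_0$. It is positive at that level. By compactness, the extended path $\tau\in[-1,1]$ satisfies the hypotheses of the proposition with new constants.

By Theorem \ref{apriori} and Lemma \ref{bounds}, there are $\rho>2j$ and $M$ such that all $v\in\cV(f_\tau)$ satisfy $\{v>1\}\subset B_{\rho/2}$ and $2<\max v<M$. Let $Y$ be the space of continuous functions on $\overline{B_\rho}\subset\R^4$ which are even in $x_1$ and radial in $X'$. Put
$$\cT_\tau v:=N[\one_{B_\rho}g_{f_\tau}(r,v)],\qquad\cO:=\{v\in Y:\ \|v\|_\infty<M,\ \max v>1,\ v<1\text{ on }\rd B_\rho\}.$$
The map $(\tau,v)\mapsto\cT_\tau v$ is continuous and compact, since $N$ maps $L^3(B_\rho)$ compactly into $C(\overline{B_\rho})$. A fixed point in $\overline\cO$ extends harmonically outside $B_\rho$ and is at most $1$ there, so it belongs to $\cV(f_\tau)$. Conversely, each element of $\cV(f_\tau)$ is a fixed point. It lies in $\cO$, by the bounds above and the strong maximum principle. Thus $\deg(I-\cT_\tau,\cO,0)$ is defined and independent of $\tau$.

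\claim2 This degree is $\pm1$.

Near $v_L$ we have $\cT_{-1}v=N[\one_{B_\rho}(v-1)_+]$. As $\{v_L=1\}$ is a null set, this map is differentiable at $v_L$, with derivative $\phi\mapsto N[\one_{B_j}\phi]$. Let $\phi\in Y$ be fixed by the derivative, and expand it in spherical harmonics. Only even degrees $m$ occur. The radial factor of degree $m$ is a multiple of $J_{m+1}(|X|)/|X|$ in $B_j$, and of $|X|^{-m-2}$ outside. If it is nonzero, $C^1$ matching requires
$$0=\frac d{ds}\big(s^{m+1}J_{m+1}(s)\big)\Big|_{s=j}=j^{m+1}J_m(j).$$
But $J_0(j)\ne0$, and $J_m(j)>0$ for $m\ge2$. So $\phi=0$, and the unique fixed point $v_L$ has index $\pm1$.

\smallskip
The Leray--Schauder continuation theorem \cite{LS,Ma} states that a compact homotopy with nonzero degree and no fixed points on $\rd\cO$ has a connected set of fixed points joining the two ends of the parameter interval. We apply it on $[0,1]$.
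\end{proof}

\begin{proof}[Proof of Theorem \ref{ivt}]
For $f\in\cF_A$ define the Lipschitz functions
$$f^k(t):=\min(kt_+,1)\cdot k\int_t^{t+1/k}f(s)\,ds .$$
They lie in $\cF_A$ and converge to $f$ locally uniformly away from $0$ and the discontinuities of $f$. Also $\|F^k-F\|_\infty\le C_A/k$. So if $f$ is $3\delta$-regular, then $f^k$ is $\delta$-regular for $k\ge k(A,\delta)$.

(i) By Proposition \ref{continuum}, $\cV(f^k)\ne\emptyset$. Theorem \ref{apriori} and Lemma \ref{compact} give an $f$-dipole in the limit.

(ii) By compactness of $[0,1]$, the functions $f_\tau$ are $3\delta$-regular for a common $\delta$. So Proposition \ref{continuum} applies to the path $f^k_\tau$ for large $k$. Both choices of $\Lambda$ are continuous under the convergence in Lemma \ref{compact}, provided that the limit has $|\{\Psi=0\}|=0$. This condition holds for all the dipoles in question, by Lemmas \ref{shape} and \ref{planes}.

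By Theorem \ref{apriori} and Lemma \ref{compact}, for large $k$ we therefore have $\Lambda<s$ on $\cV(f_0^k)$ and $\Lambda>s$ on $\cV(f_1^k)$. By connectedness, $\Lambda=s$ at some $v_k\in\cV(f^k_{\tau_k})$. Take a subsequence with $\tau_k\to\tau$, and apply Theorem \ref{apriori} and Lemma \ref{compact} once more.

(iii) If $f=\one_{(0,c)}$, then $f^k(t)/t=\min(k,1/t)\cdot k\,|(0,c)\cap(t,t+1/k)|$ is non-increasing. By Lemma \ref{planes}, all the dipoles used above are vertically monotone, and so are their limits.
\end{proof}

\section{Patches near the limiting speed}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{limit}]
By scaling we may assume that $|E|=\frac12$, and that the dipoles have speed $1$ and vorticity functions $\one_{\lambda_nE}$, where $\lambda_n\to1$. In this proof $q$ and $F$ refer to $\one_{\lambda_nE}$, and $F_\infty$ refers to $\one_E$. Put
$$c_\infty:=\sup E,\qquad c:=\lambda_nc_\infty,\qquad\epsilon:=\tfrac12(q^2-1)>0,\qquad\kappa:=\sqrt{2/\pi}.$$
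As in Lemma \ref{bounds}, $\Psi\le c$. There is no $\one_E$-dipole with speed $1$, by the same lemma. So Lemma \ref{compact} shows that $R=\Gamma/4\to\infty$, and Section \ref{s:large} applies. We must prove that $\mu^2/\Gamma^3\to\pi\sigma/32$.

\claim1 Let $\xi<1$. For large $n$, the set $K:=\{\Psi=c\}$ contains a segment $[-\xi R,\xi R]\times\{y_n\}$.

It suffices to prove this along a subsequence of any given subsequence. Apply Proposition \ref{shear} with some $\xi'\in(\xi,1)$. The profile solves $\Phi'=\sqrt{1-2F_\infty(\Phi)}$. The right side is positive for $\Phi<c_\infty$, and equals $\sqrt{2(c_\infty-\Phi)}$ just below $c_\infty$. So $\Phi=c_\infty$ above some height $h$.

If the unit disc centered at $(a_n,h+2)$ did not meet $K$, then $\omega=1$ on it for large $n$. This cannot happen infinitely often, since the weak limit $-\Phi''$ vanishes there. The claim now follows from the monotonicity of $\Psi$ in $|x_1|$.

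\claim2 $T/R\to4\sigma$.

On each vertical line with $|x_1|\le\xi R$, the function $\Psi$ rises from $0$ to $c$ and returns to $0$. By \eqref{modica}, $|\Psi_2|\le S(\Psi)$, where $S:=\sqrt{q^2-2F}$. Hence, for continuous $g\ge0$ on $[0,c]$,
$$\int g(\Psi)\,\omega\,dx_2\ge2\int_0^c\frac{g\,\one_{\lambda_nE}}{S}\,dt=-2\int_0^cg\,S'\,dt .$$
Take $g=t$ and $g=c-t$, and integrate over $|x_1|\le\xi R$. With $\sigma_n:=\int_0^cS\to\sigma$, we get
$$T\ge4\xi R\sigma_n,\qquad4cR-T\ge4\xi R(cq-\sigma_n).$$
Let $n\to\infty$ and then $\xi\to1$.

\smallskip
For the next two claims, let $[\chi]^2$ be the Dirichlet integral of the harmonic extension of $\chi$ to $\Hp$. The extension of $\chi_0:=\sqrt{(1-x_1^2)_+}$ is $\zeta=\operatorname{Im}(\sqrt{z^2-1}-z)$, where $z=x_1+ix_2$. It satisfies $-\rd_2\zeta=1$ on $(-1,1)\times\{0\}$. Therefore $[\chi_0]^2=\int\chi_0=\pi/2$.

\claim3 $\limsup\epsilon R/\sqrt T\le\kappa$.

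Let $\chi\in C_c^\infty(-1,1)$. On $K$ we have $\nabla\Psi=0$, so $P=-\epsilon$ there. Green's formula in $\{x_2>\delta R\}$ and \eqref{ext} give
$$\Big|\int\chi_R\psi_2(x_1,\delta R)\,dx_1\Big|\le[\chi]\sqrt\cE\le[\chi]\sqrt T .$$
By Claim 1 and \eqref{bal} with $y=y_n$,
$$\epsilon R\int\chi\le[\chi]\sqrt T+C_\chi\sqrt{\delta R}+C_{\chi,\delta}.$$
Divide by $\sqrt T$ and use Claim 2. Let $n\to\infty$, then $\delta\to0$, and finally $\chi\to\chi_0$ in $H^{1/2}(\R)$. The bound obtained is $[\chi_0]/\int\chi_0=\kappa$.

\claim4 $\liminf\cE R^2/\mu^2\ge\kappa^2$.

Pass to a subsequence realizing the lower limit, which we may assume finite. Consider
$$\frac R\mu\,\psi(Rx)=\int\frac R{y_2}\,G\Big(x,\frac yR\Big)\,\frac{y_2\,\omega(y)}\mu\,dy .$$
By Lemma \ref{concave} and $H=o(R)$, the sets $D/R$ shrink into $[-1,1]\times\{0\}$. So a further subsequence of these functions converges, locally uniformly in $\Hp$, to the Poisson integral $\phi$ of a probability measure $\nu$ on $[-1,1]$. By lower semicontinuity, $\int|\nabla\phi|^2\le\liminf\cE R^2/\mu^2$.

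For $b>1$ let $\zeta_b:=\zeta(\cdot/b)$. By Green's formula and the semigroup property of the Poisson kernel,
$$\int_{x_2>\delta}\nabla\phi\cdot\nabla\zeta_b=-\int\rd_2\zeta_b(x_1,2\delta)\,d\nu(x_1)\longrightarrow\frac1b\qquad\text{as }\delta\to0 .$$
The Cauchy--Schwarz inequality and $b\to1$ give $\int|\nabla\phi|^2\ge2/\pi$.

\smallskip
We now conclude. By \eqref{poho}, \eqref{modica} and \eqref{ext},
\begin{equation}\label{key}
\mu=2\int_DF(\Psi)\le q^2|D|-T\le q^2(\mu-\cE)-T .
\end{equation}
Hence $T+\cE\le2\epsilon\mu$. Divide by $T$ and put $m:=\kappa\mu/(R\sqrt T)$. Claims 3 and 4 give
$$1+(1-o(1))\,m^2\le2(1+o(1))\,m,$$
which forces $m\to1$. By Claim 2,
$$\mu^2\sim\frac\pi2R^2T\sim2\pi\sigma R^3=\frac{\pi\sigma}{32}\,\Gamma^3 .\qedhere$$
\end{proof}

\section{Patches with prescribed impulse or prescribed core}\label{s:proofs}

\subsection{Proof of Theorem \ref{main}}
For $b>0$ let
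$$E_b:=(0,\tfrac14)\cup(\tfrac14+b,\tfrac12+b).$$
Then $|E_b|=\frac12$, and the constant in Theorem \ref{limit} is $\sigma(b)=\frac13+b/\sqrt2$. Given $\mu>\mu_0$, choose $0<b_0<b_1$ with
$$\frac{\pi\sigma(b_0)}{32}<\mu^2<\frac{\pi\sigma(b_1)}{32}.$$
For $1<\lambda<2$, the function $\one_{\lambda E_b}$ is regular, with $t_*=\frac12+\lambda b$. If $\lambda$ is close enough to $1$, Theorem \ref{limit} and scaling show that all $\one_{\lambda E_{b_0}}$-dipoles have $\cM<\mu$, and all $\one_{\lambda E_{b_1}}$-dipoles have $\cM>\mu$. Theorem \ref{ivt}(ii) gives $b\in(b_0,b_1)$ and a $\one_{\lambda E_b}$-dipole $\one_\Omega$ with $\cM(\Omega)=\mu$. After dilating $\Omega$ to unit area, properties (i)--(iii) follow from Lemma \ref{shape}.

It remains to see that infinitely many shapes occur. A traveling patch determines its speed $W$. It then determines the compactly supported function $F(\Psi)$, through $\nabla F(\Psi)=\omega\nabla\Psi$. The number $2\max F(\Psi)/W^2$ is invariant under translations and dilations. For the patch just constructed it lies in $(1,\lambda]$, by Lemma \ref{bounds}. So it takes infinitely many values as $\lambda\to1$. \qed

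\subsection{Proof of Theorem \ref{hole}}
For $c>\frac12$ the function $\one_{(0,c)}$ is regular. Consider its vertically monotone dipoles, which exist by Theorem \ref{ivt}(iii). For these, $\Omega=D\setminus K$, where $K:=\{\Psi=c\}$ is compact and $\nabla\Psi=0$ on $K$. Also $|K|/|D|=1-\Gamma/|D|$.

The function $l_1$ of Lemma \ref{shape} is non-increasing, so $D$ is simply connected. On $(0,H)$ we have $k_1<l_1$. Thus both halves of $\Omega$ are connected, and they are joined near the origin. Hence $\Omega$ is connected.

By Lemma \ref{slow} for $\one_{(0,2)}$ and scaling, there is $c_1$ such that $K=\emptyset$ whenever $c\ge c_1$. This settles the case $\eta=0$. As $c\to\frac12$, Theorem \ref{limit} and \eqref{key} give $|D|\ge\mu/q^2\gg\Gamma$, so $|K|/|D|\to1$. Theorem \ref{ivt}(iii) now gives, for each $\eta\in(0,1)$, a patch $\Omega_\eta$ with $|K|=\eta|D|$ and $c=c(\eta)\in(\frac12,c_1)$.

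If $c$ stays in a compact subset of $(\frac12,c_1]$, then $\Gamma/|D|$ is bounded below, by Theorem \ref{apriori} and Lemma \ref{compact}. So $c(\eta)\to\frac12$ as $\eta\to1$. Theorem \ref{limit} with $\sigma=q^3/3$ gives $\cM(\Omega_\eta)\to\mu_0$. \qed

\subsection{Proof of Corollary \ref{question}}
Let $I$ be the maximum of $\frac12\int\omega\,\cG[\omega]$ over all patches of unit impulse, and let $\one_\Omega$ be a maximizer. We use two known facts.
\begin{itemize}
\item By \cite[Theorem 5.1]{CJS}, $\Omega=\{\Psi>0\}$ is bounded, where $\Psi=\cG[\one_\Omega]-Wx_2$ and $W=\frac43I$.
\item By \cite[Theorems 1.1 and 1.5]{QSW}, the energy has maximizers over $0\le\omega\le1$ with impulse at most $1$, and each of them is a bounded convex patch of unit impulse. So the two problems have the same maximizers, and $\Omega$ is convex.
\end{itemize}
The convexity is not used elsewhere in this paper. The first fact gives
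$$T=\int_\Omega\Psi=\int_\Omega|\nabla\Psi|^2=2I-W=\tfrac23I .$$

On a vertical chord of $\Omega$ of length $h$, the function $\Psi$ vanishes at both ends. So $(\int\Psi\,dx_2)^2\le\frac{h^3}{12}\int\Psi_2^2\,dx_2$, and also $\frac{h^3}{12}\le\frac14\int x_2^2\,dx_2$ on the chord. Integrating in $x_1$ and using the Cauchy--Schwarz inequality, we get $T\le\frac14\int_\Omega x_2^2$.

Next we use a special case of an inequality of Borell \cite{Bo}, whose proof is short. Let $w(y)$ be the width of $\Omega$ at height $y$; it is concave on its support. Let $\tilde w(y)=a(1-y/b)_+$ have the same integral and first moment on $(0,\infty)$. Unless $w=\tilde w$ a.e., the set $\{w>\tilde w\}$ is an interval, with endpoints $y_1,y_2$ say. Integrating $(w-\tilde w)(y-y_1)(y-y_2)\le0$ gives
$$\int_\Omega x_2^2\le\int y^2\tilde w\,dy=\frac3{2|\Omega|}.$$
Altogether, $|\Omega|\le9/(16I)$.

Finally we bound $I$ from below with the unit half disc, whose impulse is $\frac23$. In polar coordinates $(r,\varphi)$ its vorticity is $\sum_{n\text{ odd}}\frac4{\pi n}\sin n\varphi$ for $r<1$. There the vorticity $\sin n\varphi$ has the stream function
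$$\Big(\frac{r^2}{n^2-4}-\frac{r^n}{2n(n-2)}\Big)\sin n\varphi .$$
So the energy of the half disc is $\frac1\pi\sum_{n\text{ odd}}\frac1{n^3(n+2)}>\frac{46}{135\pi}$. By scaling,
$$I>\Big(\frac32\Big)^{4/3}\frac{46}{135\pi}>0.186 .$$
Thus $|\Omega|<3.025$, and $\mu^*\ge3.025^{-3/2}>0.19$. By Theorem \ref{hole}, $\cM(\Omega_\eta)<\mu^*$ for $\eta$ close to $1$. \qed

\begin{thebibliography}{99}
\bibitem{ACJSW} K. Abe, K. Choi, I.-J. Jeong, Y.-J. Sim, K. Woo, \emph{Existence and stability of Sadovskii vortices: from patch to smooth vortices}, arXiv:2507.00910.
\bibitem{AF} C. J. Amick, L. E. Fraenkel, \emph{The uniqueness of Hill's spherical vortex}, Arch. Rational Mech. Anal. 92 (1986).
\bibitem{AT} C. J. Amick, R. E. L. Turner, \emph{A global branch of steady vortex rings}, J. Reine Angew. Math. 384 (1988).
\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).
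\bibitem{Bo} C. Borell, \emph{Complements of Lyapunov's inequality}, Math. Ann. 205 (1973).
\bibitem{Buf} B. Buffoni, \emph{Nested axi-symmetric vortex rings}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).
\bibitem{B88} G. R. Burton, \emph{Steady symmetric vortex pairs and rearrangements}, Proc. Roy. Soc. Edinburgh Sect. A 108 (1988).
\bibitem{B96} G. R. Burton, \emph{Uniqueness for the circular vortex-pair in a uniform flow}, Proc. Roy. Soc. London Ser. A 452 (1996).
\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan, C. Zou, \emph{Existence of co-rotating and travelling vortex patches with doubly connected components for active scalar equations}, arXiv:2103.04328.
\bibitem{CJS} K. Choi, I.-J. Jeong, Y.-J. Sim, \emph{On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortices}, Ann. PDE (2025), arXiv:2406.11379.
\bibitem{CLF} D. G. Crowdy, S. G. Llewellyn Smith, D. V. Freilich, \emph{Translating hollow vortex pairs}, Eur. J. Mech. B Fluids 37 (2013).
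\bibitem{dPMW} M. del Pino, M. Musso, J. Wei, \emph{Nondegeneracy of the Sadovskii vortex}, arXiv:2609.13362.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{HN} F. Hamel, N. Nadirashvili, \emph{Shear flows of an ideal fluid and elliptic equations in unbounded domains}, Comm. Pure Appl. Math. 70 (2017).
\bibitem{HT1} D. Huang, J. Tong, \emph{Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation}, Arch. Ration. Mech. Anal. (2025), arXiv:2406.09849.
\bibitem{HT2} D. Huang, J. Tong, \emph{A new variational approach to the Sadovskii vortices}, arXiv:2612.16441.
\bibitem{LS} J. Leray, J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934).
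\bibitem{Ma} J. Mawhin, \emph{Leray--Schauder degree: a half century of extensions and applications}, Topol. Methods Nonlinear Anal. 14 (1999).
\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Ni} W.-M. Ni, \emph{On the existence of global vortex rings}, J. Analyse Math. 37 (1980).
\bibitem{No} J. Norbury, \emph{Steady planar vortex pairs in an ideal fluid}, Comm. Pure Appl. Math. 28 (1975).
\bibitem{Pi} R. T. Pierrehumbert, \emph{A family of steady, translating vortex pairs with distributed vorticity}, J. Fluid Mech. 99 (1980).
\bibitem{Po} H. C. Pocklington, \emph{The configuration of a pair of equal and opposite hollow straight vortices, of finite cross-section, moving steadily through fluid}, Proc. Cambridge Philos. Soc. 8 (1895).
\bibitem{QSW} G. Qin, Y.-J. Sim, K. Woo, \emph{Geometric rigidity of variational Sadovskii vortices}, arXiv:2612.16260.
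\bibitem{Sa} V. S. Sadovskii, \emph{Vortex regions in a potential stream with a jump of Bernoulli's constant at the boundary}, J. Appl. Math. Mech. 35 (1971).
\bibitem{SS} P. G. Saffman, R. Szeto, \emph{Equilibrium shapes of a pair of equal uniform vortices}, Phys. Fluids 23 (1980).
\bibitem{Tu} B. Turkington, \emph{On steady vortex flow in two dimensions. I, II}, Comm. Partial Differential Equations 8 (1983).
\bibitem{Ya} J. Yang, \emph{Existence and asymptotic behavior in planar vortex theory}, Math. Models Methods Appl. Sci. 1 (1991).
\end{thebibliography}

\end{document}
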